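\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\proofof}[1]{\medskip\noindent\textit{#1.}}
\begin{document}

\begin{center}
\textbf{BLOOM'S THEOREM: CATEGORY VERSUS MEASURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We settle the question of whether Bloom's uniform convergence theorem for Beurling slowly varying functions $\varphi$ extends to Baire or to measurable $\varphi$. It holds for every $\varphi$ with the Baire property, with no Darboux assumption. For measurable $\varphi$ it holds exactly when $1/\varphi$ is locally integrable near infinity, and we construct in ZFC a bounded measurable $\varphi$ for which it fails.

\noindent\textbf{Keywords}: Beurling slow variation, self-neglecting function, uniform convergence theorem, Baire property, measurability, measure-category duality, Besicovitch set, colouring number.

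\noindent\textbf{Classification}: 26A03; 26A12, 28A05, 03E05.

\head{1. Background and definitions}

\medskip
Karamata's theory of regular variation rests on its \textit{uniform convergence theorem} (UCT): if $h(x+t)-h(x)\to0$ as $x\to\infty$ for each $t$, then the convergence is locally uniform in $t$. This holds when $h$ is (Lebesgue) measurable, and equally when $h$ has the Baire property (is \textit{Baire}). See [BinGT] (BGT below), Ch. 1.

Beurling's generalization of the Wiener Tauberian theorem ([Kor], IV.11) calls for a variant in which the function sets its own step length. A function $\varphi:\R\to(0,\infty)$ with $\varphi(x)=o(x)$ is \textit{Beurling slowly varying}, $\varphi\in BSV$, if for every $t\in\R$
\begin{equation}
\varphi(x+t\varphi(x))/\varphi(x)\to1\qquad(x\to\infty). \tag{$BSV$}
\end{equation}
It is \textit{self-neglecting}, $\varphi\in SN$, if moreover the convergence is locally uniform in $t$. Regularity assumptions on $\varphi$ will always be stated separately. The first UCT in this setting dates from 1976 ([Blo]; BGT \S2.11).

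\head{Theorem (Bloom).} \textit{Every continuous $\varphi\in BSV$ is self-neglecting.}

\bigskip
Bingham and Ostaszewski ([BinO1], published in [BinO3]) proved the same for monotone $\varphi$, and replaced continuity by the intermediate value, or \textit{Darboux}, property.

\head{Theorem (Bingham--Ostaszewski).} \textit{If $\varphi\in BSV$ is Baire or measurable, and has the Darboux property, then $\varphi\in SN$.}

\bigskip
They noted that a local density condition on the range of $\varphi$ can stand in for the Darboux property, and Ostaszewski [Ost] extended the theory to limits other than $1$. Whether the Baire property alone, or measurability alone, is enough goes back to Bloom's paper. It is Question 1 of [BinO1, \S5.12], where it is asked even for functions of Baire class 1, and it is recorded as open in the 2022 survey [Bin, \S2]. We know of no later progress.

We answer both halves of the question, and the answers differ. The Baire property alone is enough, even if $(BSV)$ is assumed only for a non-meagre set of $t$ containing numbers of both signs (Theorem 1B, \S2). In particular, every Borel function in $BSV$ is self-neglecting. For measurable $\varphi$, the Darboux property can be replaced by a condition which is necessary as well as sufficient: local integrability of $1/\varphi$ near infinity (Theorem 1M, \S3). This condition is not automatic: there is a bounded measurable function in $BSV\setminus SN$ (Theorem 2, \S5, prepared in \S4). So the parallel between measure and category, familiar from Karamata's UCT, breaks down for Beurling's.

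\head{2. Bloom's theorem: Baire functions}

\medskip
Write $h:=\log\varphi$ and $T_tx:=x+t\varphi(x)$. The Divergence Theorem of [BinO1] locates the difficulty in pairs of nearby points $a,b$ with $\varphi(b)$ of smaller order than $\varphi(a)$. The interval on which $(BSV)$ at $b$ gives information is then minute on the scale of $a$. We shall aim at this interval from a base point which moves about near $a$. The values of $t$ which score a hit form short intervals, but these can be placed densely, and that is all that Baire's theorem needs. The first lemma supplies the base points.

\head{Lemma 1 (Base-point Lemma).} \textit{Let $\varphi(x)=o(x)$, and let $(BSV)$ hold for each $t\in S$. For a finite sum $s=t_1+\dots+t_k$ of elements of $S$, put $x^s:=T_{t_k}\cdots T_{t_1}x$. Then as $x\to\infty$}
\[
x^s\to\infty,\qquad \varphi(x^s)/\varphi(x)\to1,\qquad (x^s-x)/\varphi(x)\to s.
\]
\textit{If $S$ is non-meagre and contains numbers of both signs, such sums $s$ are dense in $\R$.}

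\proofof{Proof} The limits follow by induction on $k$, as $T_tx\to\infty$ for fixed $t$. A non-meagre $S$ is dense in some interval $(\alpha,\beta)$, and by symmetry we may take $0<\alpha<\beta$. The sums of $k$ terms are dense in $(k\alpha,k\beta)$, and these intervals cover a half-line. Now add multiples of a negative element of $S$. $\square$

\head{Theorem 1B (Beurling UCT: Baire version).} \textit{Every $\varphi\in BSV$ with the Baire property is self-neglecting. More generally, let $\varphi>0$ be Baire with $\varphi(x)=o(x)$, and let $(BSV)$ hold for each $t$ in a non-meagre set $S$ containing numbers of both signs. Then $\varphi\in SN$.}

\proofof{Proof} If not, there are $\varepsilon>0$, $x_n\to\infty$ and a bounded sequence $u_n$ such that $y_n:=x_n+u_n\varphi(x_n)$ satisfies $|h(y_n)-h(x_n)|\ge2\varepsilon$. Rename the points $x_n,y_n$ as $a_n,b_n$, in such an order that $\varphi(b_n)\le\varphi(a_n)$. Then $a_n,b_n\to\infty$, the sequence $(b_n-a_n)/\varphi(a_n)$ is bounded, and
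\begin{equation}
|h(a_n)-h(b_n)|\ge2\varepsilon. \label{gap}
\end{equation}

As in [BinO1], consider the Baire sets
\[
H_k:=\{r:|h(b_n+r\varphi(b_n))-h(b_n)|\le\varepsilon\text{ for all }n\ge k\}.
\]
They cover $S$, so some $H_k$ is comeagre in a non-empty open interval $J$. Discard the indices $n<k$, and put $B_n:=b_n+\varphi(b_n)J$. There are meagre sets $M_n$ with
\begin{equation}
|h(z)-h(b_n)|\le\varepsilon\qquad(z\in B_n\setminus M_n). \label{target}
\end{equation}
Fix $r\in J$ and put $w_n:=b_n+r\varphi(b_n)\in B_n$. As $\varphi(b_n)\le\varphi(a_n)$, the sequence $(w_n-a_n)/\varphi(a_n)$ is bounded. Passing to a subsequence, we may suppose that it has a limit $w$.

Choose sums $s_1,s_2,\dots$ as in Lemma 1 so that every real number is a cluster point of $(s_j)$. For fixed $j$, Lemma 1 gives
\[
(w_n-a_n^{s_j})/\varphi(a_n^{s_j})\to w-s_j\qquad(n\to\infty).
\]
So we may choose $n(j)$ so large that $a'_j:=a_{n(j)}^{s_j}$ satisfies
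\begin{equation}
a'_j\ge j,\quad |h(a'_j)-h(a_{n(j)})|<\frac1j,\quad
\Bigl|\frac{w_{n(j)}-a'_j}{\varphi(a'_j)}-(w-s_j)\Bigr|<\frac1j. \label{base}
\end{equation}
The open interval $G_j:=(B_{n(j)}-a'_j)/\varphi(a'_j)$ thus contains a point within $1/j$ of $w-s_j$. Hence $\bigcup_{j\ge i}G_j$ is dense and open for each $i$, and $\limsup_jG_j$ is comeagre. Since $S$ is non-meagre, some $t\in S$ lies in infinitely many $G_j$ and in none of the meagre sets $(M_{n(j)}-a'_j)/\varphi(a'_j)$.

For infinitely many $j$ we then have $T_ta'_j\in B_{n(j)}\setminus M_{n(j)}$, and so by (\ref{gap}), (\ref{target}) and (\ref{base})
\[
2\varepsilon\le\varepsilon+|h(T_ta'_j)-h(a'_j)|+1/j.
\]
The middle term tends to $0$, since $t\in S$ is fixed and $a'_j\to\infty$. This is a contradiction. $\square$

\medskip
\noindent\textit{Remark.} The condition on signs cannot be omitted; see \S6.1.

\head{3. Bloom's theorem: measurable functions}

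\medskip
The proof above has no counterpart for measure, since $\limsup_jG_j$ may be null. Instead we enlarge the target, by means of the iteration $b_{k+1}=b_k+\varphi(b_k)$. This iteration, and the implication (i)$\Rightarrow$(iv) below, are due to Bloom ([Blo]; cf. [BinO2, \S6]). Our concern is the converse.

\head{Theorem 1M (Beurling UCT: measure version).} \textit{For measurable $\varphi\in BSV$ the following are equivalent:}

(i) $\varphi\in SN$;

(ii) \textit{$1/\varphi$ is locally bounded on some half-line $[x_0,\infty)$;}

(iii) \textit{$1/\varphi$ is locally integrable on some half-line $[x_0,\infty)$;}

(iv) \textit{for all large $b_0$, the sequence $b_{k+1}:=b_k+\varphi(b_k)$ tends to infinity.}

\proofof{Proof} By bounded convergence along arbitrary sequences $x_n\to\infty$, for any $\delta,T>0$ the measure of
\[
A(x,\delta,T):=\{t\in[-T,T]:|\varphi(x+t\varphi(x))/\varphi(x)-1|>\delta\}
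\]
tends to $0$ as $x\to\infty$.

(i)$\Rightarrow$(ii)$\Rightarrow$(iii). For large $x$, (i) gives $\varphi\ge\varphi(x)/2$ on a neighbourhood of $x$. The second implication is clear.

(iii)$\Rightarrow$(iv). For large $x$ we have $\varphi\le2\varphi(x)$ on at least half (in measure) of $[x,x+\varphi(x)]$. So for large $b_0$ each $[b_k,b_{k+1}]$ contributes at least $1/4$ to the integral of $1/\varphi$, and by (iii) the increasing sequence $(b_k)$ is unbounded.

(iv)$\Rightarrow$(i). Fix $T>0$ and $\delta\in(0,1)$. Take $x_0$ so large that (iv) applies to all $b_0\ge x_0$, and
\[
\varphi(x+\varphi(x))\le(1+\delta)\varphi(x),\qquad |A(x,\delta,T+3)|<1/2\qquad(x\ge x_0).
\]
Let $a,b\ge x_0$ satisfy $\varphi(b)\le\varphi(a)$ and $|a-b|\le T\varphi(a)$. Iterate from $b_0:=b$, and let $m$ be the first index with $b_m\ge b+\varphi(a)$. Summing the inequalities $\varphi(b_{k+1})-\varphi(b_k)\le\delta(b_{k+1}-b_k)$ gives
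\[
\varphi(b_k)\le\varphi(b)+\delta\varphi(a)\le2\varphi(a)\qquad(k<m).
\]
So $b_m\le b+3\varphi(a)$, and $[b,b_m]$ lies within distance $(T+3)\varphi(a)$ of $a$. Hence $\varphi\ge(1-\delta)\varphi(a)$ on $[b,b_m]$, off a set of measure less than $\varphi(a)/2$.

On the other hand, $\varphi\le(1+\delta)(\varphi(b)+\delta\varphi(a))$ on at least half of each $[b_k,b_{k+1}]$ with $k<m$, and so on a subset of $[b,b_m]$ of measure at least $\varphi(a)/2$. Some point therefore satisfies both inequalities, whence
\[
1\ge\frac{\varphi(b)}{\varphi(a)}\ge\frac{1-\delta}{1+\delta}-\delta\ge1-3\delta.
\]
For all large $x$ and all $|t|\le T$, this applies to the points $x$ and $x+t\varphi(x)$, taken in the appropriate order. $\square$

\medskip
\noindent\textit{Remark.} In particular, measurability suffices whenever $\liminf_{x\to\infty}\varphi(x)>0$.

\head{4. Combinatorial and geometric preliminaries}

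\medskip
We now prepare a measurable function for which (iii) fails. It will be close to $1$ except on a sequence of short intervals, where it will be very small off a null set. This null set must catch the long steps arriving from outside, and be missed by the short steps taken inside. The next lemma will decide from which interval onwards a given $t$ is catered for. Its proof is the closure argument used by Erd\H{o}s and Hajnal [ErdH] for the colouring number of a graph.

\head{Lemma 2 (Ranking Lemma).} \textit{Let $\sim_n$ $(n\in\N)$ be symmetric relations on a set $V$ such that}

(a) \textit{$t\sim_nt$ never holds;}

(b) \textit{for given $s,t$, there is at most one $n$ with $s\sim_nt$;}

(c) \textit{for $u,v\in V$ and $\ell\ne n$, the set $\{t:u\sim_\ell t,\ v\sim_nt\}$ is finite.}

\noindent\textit{Then there is $k:V\to\N$ with $\max\{k(s),k(t)\}>n$ whenever $s\sim_nt$.}

\proofof{Proof} The hypotheses pass to subsets, and we use induction on the cardinality $\kappa$ of $V$. If $V=\{t_1,t_2,\dots\}$ is countable, take $k(t_j)$ larger than the finitely many $n$ for which $t_i\sim_nt_j$ for some $i<j$.

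Otherwise write $V=\{t_\alpha:\alpha<\kappa\}$. Let $V_\alpha$ be the smallest set which contains $\{t_\beta:\beta<\alpha\}$ and which, along with any $u,v$, contains all the sets in (c). The $V_\alpha$ have cardinality less than $\kappa$, increase from $V_0=\emptyset$, and are continuous at limit ordinals. So the layers $V_{\alpha+1}\setminus V_\alpha$ partition $V$. Define $k$ on each layer by the inductive hypothesis. For $t\in V_{\alpha+1}\setminus V_\alpha$ there is at most one $n$ such that $u\sim_nt$ for some $u\in V_\alpha$, as otherwise $t\in V_\alpha$. If there is one, increase $k(t)$ so as to exceed it. $\square$

\bigskip
To arrange (a)--(c) we shall perturb two functions at once, and we regard them as one function on a set $X\subseteq\R\times\{0,1\}$. A \textit{segment} is a compact interval in one of these two copies of $\R$. For Borel $X$, let $\mathcal F(X)$ be the set of Borel functions $f:X\to(0,\infty)$ with $\log f$ bounded on each segment in $X$. Closeness in $\mathcal F(X)$ refers to the (possibly infinite) distance
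\[
d(f,g):=\sup\nolimits_X|\log f-\log g|.
\]
For a segment $J\subseteq X$, let $\Gamma(J,f)$ be the closure of $\{(x,f(p)):p=(x,i)\in J\}$, a compact subset of $\R\times(0,\infty)$. It codes a union of lines in the $(t,z)$-plane,
\[
L(J,f):=\{(t,x+t\lambda):t\in\R,\ (x,\lambda)\in\Gamma(J,f)\}.
\]
If $f_j\to f$, then $\Gamma(J,f_j)$ lies within distance $o(1)$ of $\Gamma(J,f)$. So by compactness
\begin{equation}
f_j\to f,\quad w_j\in L(J,f_j),\quad w_j\to w\quad\Longrightarrow\quad w\in L(J,f). \tag{usc}
\end{equation}

The next lemma is a form of the `Venetian blind' device from the theory of Besicovitch and Nikodym sets. See [Dav], [Fal], and for its use in category arguments [K\"or], [ChaCHK].

\head{Lemma 3 (Focusing Lemma).} \textit{Let $\Sigma$ be a subset of a horizontal or vertical line, at positive distance from the axis $t=0$. An arbitrarily small change of $f$ on $J$ makes $L(J,f)\cap\Sigma$ finite. If $\Sigma$ is a single point, the intersection can be made empty.}

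\proofof{Proof} Let $D:=\alpha+\delta\mathbb Z$ with $\delta>0$ small, and let $[y]$ be the largest element of $D$ not exceeding $y$. We define the new function $g$ at $p=(x,i)\in J$.

If $\Sigma$ lies on the line $t=t_0\ne0$, put
\[
g(p):=([x+t_0f(p)]-x)/t_0.
\]
Then $|g-f|\le\delta/|t_0|$, and $x+t_0\lambda\in D$ throughout $\Gamma(J,g)$.

If $\Sigma$ lies on the line $z=z_0$, take $\eta>0$ with $|t|>\eta$ on $\Sigma$, and write $t(p):=(z_0-x)/f(p)$. Put $g(p):=f(p)$ if $|t(p)|\le\eta$, and otherwise
\[
g(p):=(z_0-x)/[t(p)].
\]
For $\delta<\eta$ we have $|f/g-1|\le\delta/\eta$, and $(z_0-x)/\lambda\in D\cup[-\eta,\eta]$ throughout $\Gamma(J,g)$.

In both cases $g>0$ for small $\delta$, and $d(f,g)\to0$ as $\delta\to0$. Also the varying coordinate of the points of $L(J,g)\cap\Sigma$ is confined to a bounded part of $D$. If $\Sigma$ is a point, choose $\alpha$ so that $D$ omits the corresponding coordinate of that point. $\square$

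\head{Definition.} Put $\R^*:=\R\setminus\{0\}$. A \textit{pattern} of length $m$ is a compact set $C\subseteq(\R^*\times\R)^m$, with points written $(w_1,\dots,w_m)$, $w_i=(t_i,z_i)$, such that on $C$:

for each $i<m$, one of $t_i,z_i$ is a function of $w_1,\dots,w_{i-1}$;

both $t_m$ and $z_m$ are functions of $w_1,\dots,w_{m-1}$.

\noindent(A function of no variables is a constant.) Given pairwise disjoint segments $J_1,\dots,J_m\subseteq X$, say that $f$ \textit{avoids} $C$ on them if
\[
C\cap\bigl(L(J_1,f)\times\dots\times L(J_m,f)\bigr)=\emptyset.
\]

\head{Lemma 4 (Avoidance Lemma).} \textit{The functions avoiding a given pattern on given disjoint segments form an open subset of $\mathcal F(X)$. Any $f$ can be moved into this set by an arbitrarily small change on those segments.}

\proofof{Proof} Openness follows from (usc) and the compactness of $C$. For the rest we use induction on $m$. If $m=1$ then $C$ has at most one point, and Lemma 3 applies.

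If $m>1$, the projection $\Sigma$ of $C$ to the first factor is a compact subset of $\R^*\times\R$ lying on a horizontal or vertical line. Change $f$ on $J_1$ so that $L(J_1,f)\cap\Sigma$ is finite. For each $w$ in this finite set, the section
\[
\{(w_2,\dots,w_m):(w,w_2,\dots,w_m)\in C\}
\]
is a pattern of length $m-1$. By the inductive hypothesis we may avoid these sections one after another, by small changes on $J_2\cup\dots\cup J_m$. By openness, each change can be taken so small that the earlier sections are still avoided. These changes leave $L(J_1,f)$ as it was, so the resulting function avoids $C$. $\square$

\head{5. Failure of Bloom's theorem: a measurable counterexample}

\head{Theorem 2 (Non-uniformity Theorem).} \textit{There is a bounded measurable $\varphi\in BSV$ which is not self-neglecting: for some $x_n\to\infty$ and positive $u_n\to0$,}
\[
\varphi(x_n+u_n\varphi(x_n))/\varphi(x_n)\to0.
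\]
\textit{Moreover, no function equal to $\varphi$ almost everywhere is self-neglecting.}

\bigskip
Put $c_n:=2n^2$ and $W_n:=[c_n-n,c_n+n]$ for $n\ge1$; these intervals are disjoint. We shall choose open intervals $I_n$ with centre $c_n$ and radius less than $1/n$. Call $W_n\times\{1\}$ and $I_n\times\{0\}$ the two \textit{sheets} of \textit{level} $n$. Let $X$ be the union of all the sheets, and $X_n$ the union of those of level at most $n$. For $f\in\mathcal F(X)$ write
\[
\psi(x):=f(x,1),\qquad\theta(x):=f(x,0).
\]
These will be the large and the small values of $\varphi$. We abbreviate $L(W_n\times\{1\},f)$ to $L(W_n,f)$, and put $\Delta_n(x):=\operatorname{dist}(x,\R\setminus I_n)$. Each point $p=(x,i)\in X$ acts on $\R$ as an invertible affine map,
\[
p(t):=x+tf(p).
\]

\head{Definitions.} A \textit{chain} from $\tau\in\R^*$ is a finite sequence of \textit{links} $(p_i,t_i,z_i)$, $1\le i\le m$, with the following properties. The $p_i$ are distinct points of $X$; $t_i\ne0$ and $z_i=p_i(t_i)$; and at least one of $t_i,z_i$ lies in the field
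\[
F_{i-1}:=\mathbb Q(\tau,t_1,z_1,\dots,t_{i-1},z_{i-1}).
\]
The chain is \textit{closed} if both $t_m$ and $z_m$ lie in $F_{m-1}$. The number $\tau$ is \textit{free} (for $f$) if no chain from $\tau$ is closed.

\bigskip
We now choose $f$ so that each $t$ whose long steps keep entering the intervals $I_n$ is free, and so that these steps all land in a null set. The scheme of excluding countably many configurations, each on its own tuple of disjoint intervals, is in the manner of Mycielski [Myc] and Keleti [Kel].

\head{Lemma 5 (Construction Lemma).} \textit{There are intervals $I_n$ as above, $f\in\mathcal F(X)$ and $N\subseteq\R^*$ such that}

(A) \textit{$|\log\psi|\le2/n$ on $W_n$, and $|\log(n\theta/\Delta_n)|\le1/n$ on $I_n$;}

(B) \textit{if $t\in\R^*\setminus N$, then for all large $n$ no $x\in W_n$ has $x+t\psi(x)\in I_n$;}

(C) \textit{for each $\ell$, the set $\{x+t\psi(x):x\in W_\ell,\ t\in N\}$ is null;}

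(D) \textit{every element of $N$ is free.}

\proofof{Proof} We first reduce freeness to countably many conditions. A \textit{test} consists of pairwise disjoint segments $J_1,\dots,J_m$ with rational end-points, a positive integer $M$, and $m+1$ equations of the form
\[
Q(\tau,w_1,\dots,w_{i-1})\,y=P(\tau,w_1,\dots,w_{i-1}),
\]
where $w_j=(t_j,z_j)$ and $P,Q$ are polynomials with integer coefficients. For each $i<m$ there is one equation, with $y=t_i$ or $y=z_i$. For $i=m$ there are two, with $y=t_m$ and $y=z_m$.

Let $C$ be the set of solutions $(\tau,w_1,\dots,w_m)\in[-M,M]^{2m+1}$ at which all the $|Q|$ and all the $|t_i|$ are at least $1/M$. Then $C$ is compact, and each of its sections $C_\tau$ is a pattern. Say that $f$ \textit{passes} the test at $\tau$ if it avoids $C_\tau$ on $J_1,\dots,J_m$. By (usc) and the compactness of $C$, this is an open condition on the pair $(\tau,f)$.

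A closed chain from $\tau$ yields a test which $f$ fails at $\tau$: enclose the distinct points $p_i$ in disjoint rational segments in $X$, write out the $m+1$ field memberships as equations with $Q\ne0$, and take $M$ large. So $\tau$ is free if $f$ passes at $\tau$ all tests whose segments lie in $X$. There are countably many tests; fix a list of them.

Put $R_n:=\{t:1/n\le|t|\le n\}$, $X_0:=\emptyset$ and $\varepsilon_0:=1$. We construct inductively $I_n$, $f_n\in\mathcal F(X_n)$, open sets $U_n,O_n\subseteq\R$ and $\varepsilon_n>0$, with
\begin{equation}
|O_n|<2^{-n},\qquad\varepsilon_n\le\varepsilon_{n-1}/2,\qquad d(f_n|X_{n-1},f_{n-1})\le\varepsilon_{n-1}/2, \label{fusion}
\end{equation}
such that every $g\in\mathcal F(X_n)$ with $d(g,f_n)\le\varepsilon_n$ satisfies:

\medskip
(B$_n$) if $t\in R_n$, $z\in I_n$ and $(t,z)\in L(W_n,g)$, then $t\in U_n$;

(C$_n$) if $\ell<n$, $\tau\in U_n$ and $(\tau,z)\in L(W_\ell,g)$, then $z\in O_n$;

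(D$_n$) at each $\tau\in U_n$, $g$ passes those of the first $n$ tests whose segments lie in $X_{n-1}$.

\medskip
\noindent Note that (B$_n$) involves only level $n$, while (C$_n$) and (D$_n$) involve only the lower levels. Stage $n$ has three steps.

\textit{Step 1.} Apply Lemma 3 to the constant function $1$ on $W_n\times\{1\}$, with $\Sigma=R_n\times\{c_n\}$. This gives $\psi_n$ with $|\log\psi_n|\le1/n$ for which the set
\[
Y_n:=\{t\in R_n:(t,c_n)\in L(W_n,\psi_n)\}
\]
is finite.

\textit{Step 2.} Starting from $g=f_{n-1}$, make finitely many changes to $g$ on $X_{n-1}$, as follows. For each $\tau\in Y_n$ and $\ell<n$ in turn, use Lemma 3 to make $\{z:(\tau,z)\in L(W_\ell,g)\}$ finite, and cover this section by an open set of small measure. The section is the image of $\Gamma(W_\ell,g)$ under $(x,\lambda)\mapsto x+\tau\lambda$, so its inclusion in the open set is an open condition on $(\tau,g)$. Choose the open sets so that their union $O_n$ has measure less than $2^{-n}$. Next, for each $\tau\in Y_n$ and each test named in (D$_n$) in turn, use Lemma 4 to make $g$ pass that test at $\tau$.

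Take each change so small that the open conditions already secured persist, and that the total change is at most $\varepsilon_{n-1}/2$. Call the result $g_n$. By openness there are an open $U_n\supseteq Y_n$ and $\varepsilon>0$ such that (C$_n$) and (D$_n$) hold whenever $d(g|X_{n-1},g_n)\le\varepsilon$.

\textit{Step 3.} The compact set $(R_n\setminus U_n)\times\{c_n\}$ misses $L(W_n,\psi_n)$. So by (usc) there is $r\in(0,1/n)$ such that $(R_n\setminus U_n)\times[c_n-r,c_n+r]$ misses $L(W_n,g)$ whenever $g$ is within $r$ of $\psi_n$ on $W_n\times\{1\}$. Put $I_n:=(c_n-r,c_n+r)$. Let $f_n$ be $g_n$ on $X_{n-1}$, $\psi_n$ on $W_n\times\{1\}$, and $\Delta_n/n$ on $I_n\times\{0\}$. Taking $\varepsilon_n:=\min\{\varepsilon,r,\varepsilon_{n-1}/2\}$ completes stage $n$.

\medskip
By (\ref{fusion}), the $f_n$ converge on each sheet to a function $f\in\mathcal F(X)$ with
\[
d(f|X_n,f_n)\le\sum\nolimits_{j\ge n}\varepsilon_j/2\le\varepsilon_n\le2^{-n}.
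\]
This gives (A), and shows that $f$ satisfies (B$_n$), (C$_n$) and (D$_n$) for every $n$. Put
\[
N:=\R^*\cap\limsup\nolimits_nU_n.
\]
If $t\in\R^*\setminus N$ then $t\in R_n\setminus U_n$ for all large $n$, which gives (B). The set in (C) is contained in $\limsup_nO_n$, which is null. Finally, a test with segments in $X$ is named in (D$_n$) for all large $n$, so $f$ passes it at every $\tau\in N$. This gives (D). $\square$

\bigskip
Freeness allows us to keep the long steps and the short steps apart.

\head{Lemma 6 (Separation Lemma).} \textit{With $f$ and $N$ as in Lemma 5, there is $k:\R^*\to\N$ such that, whenever $s\in N$, $t\in\R^*$ and $k(s),k(t)\le n$,}
\[
x'+s\psi(x')\ne x+t\theta(x)\qquad(x'\in W_n,\ x\in I_n).
\]

\proofof{Proof} For $s,t\in\R^*$ write $s\sim_nt$ if at least one of $s,t$ is free, and $a(s)=b(t)$ for some points $a,b$ lying on different sheets of level $n$. This relation is symmetric. By (D), it suffices to verify (a)--(c) of Lemma 2. In each case a failure will produce a closed chain from a free number.

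(a) If $t\sim_nt$, then $t$ is free and $a(t)=b(t)=z$, say. The chain $(a,t,z)$, $(b,t,z)$ from $t$ is closed.

(b) Suppose that $a(s)=b(t)=z$ at one level and $a'(s)=b'(t)=z'$ at another, with $s$ free, say. The chain
\[
(a,s,z),\ (b,t,z),\ (a',s,z'),\ (b',t,z')
\]
from $s$ is closed.

(c) Suppose that $\ell\ne n$, and that $u\sim_\ell s_j$ and $v\sim_ns_j$ for distinct $s_0,s_1,\dots$. Write
\[
a_j(u)=b_j(s_j)=:y_j,\qquad a'_j(v)=b'_j(s_j)=:y'_j,
\]
with $a_j,b_j$ on different sheets of level $\ell$, and $a'_j,b'_j$ on different sheets of level $n$. Passing to a subsequence, we may assume that each of the four sequences $(a_j)$, $(b_j)$, $(a'_j)$, $(b'_j)$ stays on one sheet, and is either constant or injective. The four sheets are then different. As the $s_j$ are distinct, $(a_j)$ and $(b_j)$ are not both constant, nor are $(a'_j)$ and $(b'_j)$. Put
\[
\rho:=(s_2-s_0)/(s_1-s_0).
\]
We build a chain which computes $\rho$ twice, once at each level.

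One of $u,s_0$ is free; call it $\tau$. Begin with the links $(a_0,u,y_0)$ and $(b_0,s_0,y_0)$, in this order if $\tau=u$ and in the reverse order otherwise. The field now contains $u,y_0,s_0$. Continue with
\[
(a_1,u,y_1),\ (b_1,s_1,y_1),\ (a_2,u,y_2),\ (b_2,s_2,y_2),
\]
omitting the two $a$-links if $(a_j)$ is constant (when $y_1=y_2=y_0$), and the two $b$-links if $(b_j)$ is constant. The points used are distinct, and we have a chain from $\tau$.

If $(b_j)$ is injective, the last link adjoins $s_2$ to a field containing $s_0,s_1,y_2$. If $(b_j)$ is constant, it adjoins $y_2$ to a field containing $y_0,y_1,u$, and then
\[
(y_2-y_0)/(y_1-y_0)=\rho,
\]
since $y_j=b_0(s_j)$ and $b_0$ is affine. In either case the effect of the last link on the field is exactly to adjoin $\rho$.

Now prolong the chain by the same procedure at level $n$. We may start with $(b'_0,s_0,y'_0)$, $(a'_0,v,y'_0)$, since $s_0$ is in the field and no point of level $n$ has been used. The effect of the last link is again to adjoin $\rho$. But $\rho$ is already in the field, so the chain is closed. $\square$

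\proofof{Proof of Theorem 2} Take $f,N,k$ from Lemmas 5 and 6, and extend $\psi$ to $\R$ by putting $\psi:=1$ off $\bigcup_nW_n$. By (A), $\psi\le e^2$ and $\psi(x)\to1$ as $x\to\infty$. Put
\[
Z_n:=\{x+s\psi(x):x\in W_n,\ s\in N,\ k(s)\le n\},\qquad E_n:=I_n\setminus Z_n,
\]
and $E:=\bigcup_nE_n$. Define
\[
\varphi:=\theta\ \text{ on }E,\qquad\varphi:=\psi\ \text{ off }E.
\]
By (C) each $Z_n$ is null, so $\varphi$ is measurable. It is positive and bounded, so $\varphi(x)=o(x)$. To verify $(BSV)$, fix $t\ne0$ and write $y:=x+t\varphi(x)$.

\textit{Case (i): $x\notin E$.} Here $y=x+t\psi(x)$. We claim that $y\notin E$ once $x$ is large. Suppose that $y\in I_n$. Then $|x-c_n|\le e^2|t|+1$. So if $x$ is large, then $n$ is large and $x\in W_n$. If $t\notin N$, this is excluded by (B). If $t\in N$, then $y\in Z_n$ as soon as $n\ge k(t)$, and so $y\notin E$. This proves the claim, and thus
\[
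\varphi(y)/\varphi(x)=\psi(y)/\psi(x)\to1\qquad(x\to\infty,\ x\notin E).
\]

\textit{Case (ii): $x\in E_n$.} Here $y=x+t\theta(x)$, and $|y-x|\le e|t|\Delta_n(x)/n$ by (A). So for $n>e|t|$ we have
\[
y\in I_n,\qquad|\Delta_n(y)/\Delta_n(x)-1|\le e|t|/n.
\]
If also $n\ge k(t)$, then $y\notin Z_n$ by Lemma 6. So $y\in E_n$, and by (A)
\[
\varphi(y)/\varphi(x)=\theta(y)/\theta(x)\to1\qquad(x\to\infty,\ x\in E).
\]

Hence $\varphi\in BSV$. Now let $x_n$ be the left end-point of $I_n$, and choose $y_n\in E_n$, as we may since $Z_n$ is null. Then $\varphi(x_n)=\psi(x_n)\to1$ and $\varphi(y_n)\le e/n^2$, while $0<u_n:=(y_n-x_n)/\varphi(x_n)\to0$. This proves the first assertion.

Finally, $1/\varphi\ge n/(e\Delta_n)$ almost everywhere on $I_n$, so $\int_{I_n}dx/\varphi(x)=\infty$ for every $n$. The same holds for any function equal to $\varphi$ almost everywhere, and by Theorem 1M no such function is self-neglecting. $\square$

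\head{6. Complements}

\medskip
\noindent1. \textit{One-sided conditions.} Theorem 1B fails for $S=(0,\infty)$, even for $\varphi$ of Baire class 1, and even if uniformity is sought only on compact subsets of $(0,\infty)$.

For $n\ge2$ split $[n,n+1)$ into the pieces $[n,n+n^{-2})$ and $[n+n^{-2},n+1)$. On each piece let $\varphi_0(x)$ be $1/n$ times the distance from $x$ to the right end-point, and put $\varphi_0:=1$ on $(-\infty,2)$. Let $y_n:=n+n^{-2}/2$, and note that the sets
\[
D_n:=\{\exp((j+\sqrt2)/n):j\in\mathbb Z\}
\]
are pairwise disjoint. For $x\in[n,y_n)$ let $\varphi(x)$ be the number in $[\varphi_0(x),e^{1/n}\varphi_0(x))$ for which $(y_n-x)/\varphi(x)\in D_n$. Put $\varphi(y_n):=1/n$, and $\varphi:=\varphi_0$ elsewhere. Then $\varphi$ is bounded, and is of Baire class 1 as it has only countably many discontinuities.

Fix $t>0$, and let $n$ be large, so that in particular $t\notin D_n$. If $x\in[n,n+1)$ and $x\ne y_n$, then $T_tx$ lies in the same piece as $x$ and differs from $y_n$. Also $T_ty_n=y_n+t/n$ lies in the second piece. In both cases the ratio in $(BSV)$ is $1+O(1/n)$. Now take $x_n\in[n,y_n)$ with $x_n+\varphi_0(x_n)=y_n$. Then $y_n=x_n+u_n\varphi(x_n)$ with $u_n\to1$, while $\varphi(y_n)/\varphi(x_n)\ge n^2/e$.

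\medskip
\noindent2. \textit{Null sets.} The function of Theorem 2 agrees almost everywhere with a Borel function. By Theorems 1B and 2, no Baire function which agrees with it almost everywhere lies in $BSV$. So its membership of $BSV$ depends on its values on a null set.

\medskip
\noindent3. \textit{The axiom of choice.} Theorem 2 uses a well-ordering of the reals, in Lemma 2, but no hypothesis beyond ZFC. Some such use of choice is unavoidable. Shelah [She] showed that if ZF is consistent, then so is ZF with dependent choice (DC) and the statement that every set of reals has the Baire property. The proof of Theorem 1B needs only DC, so in that theory $BSV=SN$ with no regularity assumption at all.

\medskip
\noindent4. \textit{Question.} The Borel functions in $BSV$ are all self-neglecting, and the Lebesgue measurable ones are not. Is every universally measurable function in $BSV$ self-neglecting?

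\begin{center}
\textbf{References}
\end{center}

{\parindent0pt
[Bin] N. H. Bingham, Tauberian Korevaar. arXiv:2206.04515 (2022).

[BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}. 2nd ed., Cambridge University Press, 1989.

[BinO1] N. H. Bingham and A. J. Ostaszewski, Uniformity and self-neglecting functions. arXiv:1301.5894 (2013).

[BinO2] N. H. Bingham and A. J. Ostaszewski, Uniformity and self-neglecting functions: II. Beurling regular variation and the class $\Gamma$. arXiv:1307.5305 (2013).

[BinO3] N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular variation. \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56.

[Blo] S. Bloom, A characterization of B-slowly varying functions. \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

[ChaCHK] A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, Small unions of affine subspaces and skeletons via Baire category. \textsl{Adv. Math.} \textbf{328} (2018), 801--821.

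[Dav] R. O. Davies, On accessibility of plane sets and differentiation of functions of two real variables. \textsl{Proc. Cambridge Philos. Soc.} \textbf{48} (1952), 215--232.

[ErdH] P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems. \textsl{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

[Fal] K. J. Falconer, Sets with prescribed projections and Nikodym sets. \textsl{Proc. London Math. Soc.} (3) \textbf{53} (1986), 48--64.

[Kel] T. Keleti, A 1-dimensional subset of the reals that intersects each of its translates in at most a single point. \textsl{Real Anal. Exchange} \textbf{24} (1998/99), 843--844.

[Kor] J. Korevaar, \textsl{Tauberian theory: A century of developments}. Grundl. math. Wiss. \textbf{329}, Springer, 2004.

[K\"or] T. W. K\"orner, Besicovitch via Baire. \textsl{Studia Math.} \textbf{158} (2003), 65--78.

[Myc] J. Mycielski, Independent sets in topological algebras. \textsl{Fund. Math.} \textbf{55} (1964), 139--147.

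[Ost] A. J. Ostaszewski, Beurling regular variation, Bloom dichotomy, and the Go\l\c{a}b--Schinzel functional equation. \textsl{Aequationes Math.} \textbf{89} (2015), 725--744.

[She] S. Shelah, Can you take Solovay's inaccessible away? \textsl{Israel J. Math.} \textbf{48} (1984), 1--47.
\par}

\end{document}
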